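\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,text={6.0in,9.0in},centering]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks[1]

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\Pp}{\mathcal{P}^{\perp}}
\newcommand{\eps}{\epsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Uniformly accurate projective integration schemes of arbitrary order
for kinetic equations in the diffusive scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We analyze fully explicit projective integration schemes of arbitrary order
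$q$ for linear kinetic equations in the diffusive scaling. An outer step
combines a few forward Euler steps, a polynomial extrapolation and an average
with Poisson weights. For linear relaxation, with $3q$ inner steps, centered
differences of order $\ell$ and a parabolic CFL condition, we prove that the
error is $O(\Delta t^q+\Delta x^\ell)$, uniformly in the mean free path
$\eps\in(0,1]$ and in time. The data may be far from equilibrium, the initial
layer is included, and no relation between $\eps$ and the mesh is needed. The
number $3q$ is minimal. For more general collision operators, we obtain order
$q$ at positive times with a number of inner steps that is logarithmic in
$\Delta t/\eps^2$, and we show that the logarithm is necessary. We also
sharpen the convergence theorem of Lafitte and Samaey for their original
scheme.
\end{abstract}

\section{Introduction}

Neutrons in a reactor, photons in a stellar atmosphere and swimming bacteria
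all alternate between free flights and sudden changes of velocity. If the
flights are short compared with the size of the domain, their density evolves
almost by diffusion. A simulation that is to be trusted for both short and
long flights must nevertheless solve a kinetic model, and this model becomes
stiffer as the flights become shorter.

In dimensionless variables, the models studied here read
\begin{equation}\label{e:kin}
  \partial_t f_\eps+\frac{v}{\eps}\cdot\nabla_x f_\eps=\frac1{\eps^2}Qf_\eps,
  \qquad f_\eps(0)=f_0,
\end{equation}
where $f_\eps(x,v,t)$ is the particle distribution, $Q$ is a linear collision
operator and $\eps\in(0,1]$ is the scaled mean free path. A standard explicit
method needs time steps of size $O(\eps^2)$. One would like to use the step
$\Delta t=O(\Delta x^2)$ of the limiting diffusion equation instead, and to
keep the full order of accuracy for every $\eps$. The second requirement is
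delicate when $\eps^2$ and $\Delta t$ are comparable, and also in the initial
layer, where the time derivatives of $f_\eps$ blow up as $\eps\to0$.

Schemes that remain stable and consistent as $\eps\to0$ are called
\emph{asymptotic-preserving} \cite{jin}. Most of them treat the collisions
implicitly; see \cite{lemi} for the micro-macro approach and \cite{MaLi} for
recent high-order versions. In the diffusive scaling, error estimates that are
uniform in $\eps$ and of first order in time were proved for smooth solutions
in \cite{LiMi,JLQX}. In the hyperbolic scaling, Hu and Shu \cite{HuShu} proved
uniform accuracy up to order four for implicit-explicit multistep methods, on
bounded time intervals, if the data are well prepared or the initial layer has
been passed. Implicit-explicit Runge--Kutta methods of orders two and three
are treated in \cite{MaHu}.

Projective integration, due to Gear and Kevrekidis \cite{GK}, is an explicit
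alternative: some small inner steps damp the fast modes, and an extrapolation
covers the rest of the outer step. Lafitte and Samaey \cite{LS} applied it to
\eqref{e:kin} with linear relaxation in one dimension. With $K+1\geq4$ inner
steps of size $\eps^2$, their main theorem bounds the error on the density up
to time $T$ by
\begin{equation}\label{e:LS}
  T\left(O(\Delta t)+O(\eps^4/\Delta t)+O(\eps^2)\right),
\end{equation}
assuming that $\partial_{tt}f_\eps$ and $K+1$ space derivatives are bounded
uniformly in $\eps$. The mesh must satisfy $\Delta x\gtrsim\eps$. The work
closest to ours is that of Lafitte, Lejon and Samaey \cite{LLS}, who use a
Runge--Kutta method of any order as the outer integrator. Their schemes have
been carried over to several relaxation times \cite{MS} and to nonlinear
problems \cite{MRS,Tenna}. They retain an error of size $\eps^2$, however, so
that uniformly in $\eps$ they are only of first order (remark \ref{r:prk}).
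For ordinary differential equations, order conditions and convergence of
projective methods are studied in \cite{LeeGear,MG,KS}.

Our aim is to remove $\eps$ and $T$ from the error bound, at every order. We
keep the inner steps of \cite{LS} and change only the way in which they are
combined. For linear relaxation in any dimension and any $q\geq1$, we obtain
\begin{equation}\label{e:intro}
  \sup_{0<\eps\leq1}\ \sup_{N\geq0}\|f^N-f_\eps(N\Delta t)\|_{L^2}
  \leq C\left(\Delta t^q\|f_0\|_{H^{2q}_xL^2_v}
  +\Delta x^\ell\|f_0\|_{H^{\ell+1}_xL^2_v}\right),
\end{equation}
where $\ell$ is the order of the centered differences (theorem \ref{t:main}).
Apart from this spatial regularity, nothing is assumed on $f_0$. If
$\Delta t/\Delta x^2$ is below a fixed constant, $3q$ inner steps are enough,
and no explicit Runge--Kutta scheme can do with fewer. With a larger number of
inner steps, still independent of $\eps$, any CFL number below the stability
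threshold of the limiting diffusion scheme is allowed. We are not aware of an
earlier estimate of the form \eqref{e:intro} with $q\geq2$ for a projective
scheme.

The ingredients of the outer step are classical. Polynomial extrapolation of
the inner iterates is in \cite{GK}. Poisson weights come from the
uniformization of Markov chains \cite{Jensen}, and they are a linear analogue
of the Wild sums behind the time-relaxed schemes of \cite{GPT}. The resulting
stability polynomial interpolates the exponential at two points, so it is
exponentially fitted in the sense of \cite{HF,BMRV}. Our contribution is the
uniform analysis and the matching lower bounds on the cost.

Sections \ref{s:model} and \ref{s:scheme} describe the model and the schemes.
In section \ref{s:stab}, we compare the powers of the amplification operator
with the semi-discrete evolution in operator norm. Section \ref{s:cons} adds
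the estimates for smooth data and for the spatial error. It ends with the two
convergence theorems, the second of which improves \eqref{e:LS} for the
unmodified scheme of \cite{LS}. The lower bounds are proved in section
\ref{s:cost}, and section \ref{s:concl} discusses what is left open.

\section{Model problem and diffusion asymptotics}\label{s:model}

We take $x\in\T^d=(\R/\mathbb{Z})^d$ and $v\in V\subset\{|v|\leq1\}$. The set
$V$ carries a probability measure, discrete or not, whose average
$\langle\cdot\rangle$ satisfies, for some $d_0>0$,
\[
  \langle v\rangle=0,\qquad
  \langle(v\cdot\xi)^2\rangle\geq d_0|\xi|^2\quad\text{for all }\xi\in\R^d.
\]
The example used in \cite{LS} is $d=1$ with equal weights on
\begin{equation}\label{e:vel}
  V=\{\pm v_1,\dots,\pm v_p\},\qquad v_j=\frac{2j-1}{2p},\qquad
  d_p:=\langle v^2\rangle=\frac{4p^2-1}{12p^2}.
\end{equation}
Let $H$ be the complex space $L^2(\T^d\times V)$, with inner product
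$(\cdot,\cdot)$ and norm $\|\cdot\|$, and let
$\|u\|_s^2=\sum_{|\alpha|\leq s}\|\partial_x^\alpha u\|^2$. We write
$\P u=\langle u\rangle$ and $\Pp=I-\P$, and we always decompose $u\in H$ as
$u=\rho+g$ with $\rho=\P u$ and $g=\Pp u$.

The collisions are given by real self-adjoint operators $Q(x)$ on $L^2(V)$,
depending smoothly on $x$ in operator norm, such that
\begin{equation}\label{e:Q}
  a\Pp\leq-Q\leq\Pp\qquad\text{for some }a\in(0,1].
\end{equation}
In particular, $Q\P=\P Q=0$. The case $a=1$ is the \emph{linear relaxation}
$Q=\P-I$ of \cite{LS}. The case $a<1$ includes anisotropic scattering and
variable cross sections, $Q=\sigma(x)(\P-I)$ with $a\leq\sigma\leq1$. Denoting
by $Q^{-1}$ the inverse on the range of $\Pp$, the formal limit of
\eqref{e:kin} is
\begin{equation}\label{e:diff}
  \partial_t\rho=\operatorname{div}\left(\langle v\otimes(-Q)^{-1}v\rangle\nabla\rho\right).
\end{equation}

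Below, $C$ and $c$ are positive constants. They never depend on $\eps$,
$\Delta x$, $\Delta t$, the time or the data, and they depend on the parameter
$K$ of the schemes only where this is stated.

\section{Numerical scheme}\label{s:scheme}

\subsection{Centered discretization}

Let $1/\Delta x$ be an integer and let $\ell\geq2$ be even. We replace each
partial derivative in $v\cdot\nabla_x$ by the centered difference of order
$\ell$, and call the resulting operator $\Phi$. The symbol of such a
difference is $i\psi(\xi\Delta x)/\Delta x$, where $\psi$ is a real odd
trigonometric polynomial with $\psi(\theta)=\theta+O(\theta^{\ell+1})$. Hence
\begin{equation}\label{e:Phi}
  \Phi^*=-\Phi,\qquad\P\Phi\P=0,
\end{equation}
and
\begin{equation}\label{e:Phi2}
  \|\Phi\|\leq\frac{C}{\Delta x},\qquad\|\Phi u\|_s\leq C\|u\|_{s+1},\qquad
  \|(\Phi-v\cdot\nabla_x)u\|\leq C\Delta x^\ell\|u\|_{\ell+1}.
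\end{equation}
The semi-discrete operator and the inner forward Euler step of size $\eps^2$
are
\[
  L=\frac{Q}{\eps^2}-\frac{\Phi}{\eps},\qquad S=I+\eps^2L=I+Q-\eps\Phi.
\]

\begin{rem}[Grid functions]\label{r:grid}
As in the Lax--Richtmyer theory, the schemes act on $H$ and start from
$f^0=f_0$. This amounts to running them on all translates of the grid and
taking the quadratic mean of the grid norms. If $Q$ does not depend on $x$,
cell averaging is a contraction that commutes with $S$. Our estimates then
also bound the difference between the finite volume solution and the cell
averages of $f_\eps$. Applying $\P$ gives the same bounds for the density.
\end{rem}

\subsection{Projective integration}

For an outer step $\Delta t$, we set
\[
  t^N=N\Delta t,\qquad M=\frac{\Delta t}{\eps^2},\qquad A=\Delta t\,L=M(S-I),
\]
and denote the inner iterates by $f^{N,k}=S^kf^N$. The projective forward
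Euler scheme of \cite{GK,LS} uses $K+1\leq M$ of them:
\begin{equation}\label{e:pfe}
  f^{N+1}=f^{N,K+1}+(M-K-1)\left(f^{N,K+1}-f^{N,K}\right)=:R_Ef^N.
\end{equation}

To go further, we start from the exact formula $e^A=\sum_{k\geq0}\pi_kS^k$,
where $\pi_k=e^{-M}M^k/k!$. Let $K\geq1$, $z\in\mathbb{C}$ and $\tau=1+z/M$.
Taylor's formula with integral remainder for $e^{M\tau}$ gives
\begin{equation}\label{e:exp}
  e^z=\sum_{k=0}^{K-1}\pi_k\tau^k+\tau^K\int_0^1w(s)e^{(1-s)z}\,\d s,\qquad
  w(s)=\frac{M^Ks^{K-1}e^{-Ms}}{(K-1)!}.
\end{equation}
We replace the exponential under the integral by
$E_q(z)=\sum_{j=0}^qz^j/j!$ and define
\begin{equation}\label{e:R}
  R(z)=\sum_{k=0}^{K-1}\pi_k\tau^k+\tau^K\int_0^1w(s)E_q((1-s)z)\,\d s.
\end{equation}
The \emph{averaged projective scheme} is $f^{N+1}=Rf^N$ with $R=R(A)$, that is,
\begin{equation}\label{e:scheme}
  f^{N+1}=\sum_{k=0}^{K-1}\pi_kf^{N,k}+\sum_{j=0}^qb_jM^j(S-I)^jf^{N,K},
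  \qquad b_j=\frac1{j!}\int_0^1w(s)(1-s)^j\,\d s.
\end{equation}
Here $(S-I)^jf^{N,K}$ is the $j$-th forward difference of the inner iterates,
so an outer step costs $K+q$ inner steps. Differentiating \eqref{e:exp}, after
removing the sum and dividing by $\tau^K$, shows that
$b_jM^j=\sum_{k\geq K}\pi_k\binom{k-K}{j}$. Thus \eqref{e:scheme} is the
Poisson average of all inner iterates, those beyond $K+q$ being extrapolated
from the last $q+1$ computed ones. The scheme is defined for every $M>0$.

Subtracting \eqref{e:R} from \eqref{e:exp} and using Taylor's formula once
more, we find
\begin{equation}\label{e:defect}
  e^z-R(z)=\tau^Kz^{q+1}W(z),\qquad W(z)=\int_0^1\omega(t)e^{tz}\,\d t,
\end{equation}
where $\omega(t)=\int_0^{1-t}w(s)(1-s-t)^q\,\d s/q!$. The function $\omega$
decreases to $\omega(1)=0$. Since $w$ is a probability density on
$(0,\infty)$,
\begin{equation}\label{e:b0}
  \omega(0)\leq b_0\leq\min\left(1,M^K/K!\right).
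\end{equation}

\begin{rem}[Projective Runge--Kutta schemes]\label{r:prk}
For the schemes of \cite[section 3]{LLS}, built on any tableau of order at
least two, the amplification factor is
\begin{multline*}
  \tau^{K+1}+\Big(1-\frac{K+1}{M}\Big)z\tau^K\Big(1+\frac z2+O(z^2)\Big)\\
  =e^z+\Big(\frac{K-1}{2M}-\frac{K(K+1)}{2M^2}\Big)z^2+O(z^3).
\end{multline*}
If $K\geq2$ and $M$ is large and fixed, these schemes are therefore of first
order only, with a global error on a slow mode proportional to
$\Delta t/M=\eps^2$. By \eqref{e:defect}, the averaged scheme has no such
term.
\end{rem}

\section{Stability analysis}\label{s:stab}

\subsection{Notations}

This section uses only \eqref{e:Q}, \eqref{e:Phi} and the boundedness of
$\Phi$. It therefore applies as well on a single grid, and to any
discretization with these properties. Since $S$ is not normal, we estimate
norms rather than eigenvalues.

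The discrete counterpart of the operator in \eqref{e:diff} is
$L_0=-\P\Phi Q^{-1}\Phi\P$. We assume the parabolic CFL conditions
\begin{equation}\label{e:cfl}
  \Delta t\,\|\Phi\|^2\leq\nu,\qquad\Delta t\,\|L_0\|\leq\beta,
\end{equation}
with $\nu,\beta>0$. If $a=1$, the first implies the second with $\beta=\nu$.
We also use the following notations:
\begin{itemize}
\item $\beta_q$ is the largest number such that $|E_q(-y)|<1$ for
  $0<y<\beta_q$. One has $\beta_1=\beta_2=2$, and $\beta_q>1$ for all $q$ by
  the alternating series bounds;
\item $B=\eps\Phi$ and $r=\sqrt{\nu/M}$, so that $\|B\|\leq r$,
  $\|S\|\leq1+r$ and $\|A\|\leq M(1+r)$;
\item $u'=(S-I)u=\rho'+g'$ is the derivative along the flow
  $u(t)=e^{t(S-I)}u$, so that
  \begin{equation}\label{e:mm}
    \rho'=-\P Bg,\qquad g'=Qg-B\rho-\Pp Bg.
  \end{equation}
\end{itemize}
Since $\Re(u',u)=(Qg,g)\leq-a\|g\|^2$, we have $\|e^{tA}\|\leq1$ for $t\geq0$.
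Moreover, $L_0=-YY^*$ with $Y=\P\Phi(-Q)^{-1/2}\Pp$, whence
\begin{equation}\label{e:beta}
  \|\P Bg\|^2\leq\frac{\beta}{M}(-Qg,g).
\end{equation}

\subsection{Forward Euler scheme}

We begin with the separation of slow and fast modes, which takes place when
$r$ is small.

\begin{prop}\label{p:split}
Assume $r<a/2$. Let $\kappa\in(0,1)$ solve $a\kappa=(1+\kappa^2)r$, and let
$\gamma=\sqrt{1+\kappa^2}\,(1-a+r)$. Then $H$ is the direct sum of two closed
$S$-invariant subspaces $H_s$ and $H_f$ with the following properties:
\begin{itemize}
\item[\emph{(P1)}] $\|g\|\leq\kappa\|\rho\|$ on $H_s$ and
  $\|\rho\|\leq\kappa\|g\|$ on $H_f$, and the two associated projections have
  norm at most $(1-4r^2/a^2)^{-1/2}$;
\item[\emph{(P2)}] $\|Su\|\leq\gamma\|u\|$ for $u\in H_f$;
\item[\emph{(P3)}] if $u\in H_s$ and $\|u\|=1$, then $z=(Au,u)$ and $y=-\Re z$
  satisfy
  \[
    |z|^2\leq(1+\kappa^2)\beta y,\qquad|\Im z|\leq\frac{3r}{a}\,y.
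  \]
\end{itemize}
\end{prop}

\begin{proof}
The operator $Q$ is self-adjoint with spectrum in $[-1,-a]\cup\{0\}$. The
spectrum of $S-I=Q-B$ lies within distance $r$ of this set, so it misses the
line $\Re\lambda=-a/2$. Let $H_s$ and $H_f$ be the spectral subspaces to the
right and to the left of this line. Then $e^{at/2}u(t)$ tends to zero as
$t\to-\infty$ if $u\in H_s$, and as $t\to+\infty$ if $u\in H_f$. By
\eqref{e:mm},
\[
  \frac12\frac{\d}{\d t}\|\rho\|^2\geq-r\|\rho\|\|g\|,\qquad
  \frac12\frac{\d}{\d t}\|g\|^2\leq-a\|g\|^2+r\|\rho\|\|g\|.
\]
With the definition of $\kappa$, this gives
\begin{align*}
  \frac{\d}{\d t}\left[e^{at}\left(\kappa^2\|\rho\|^2-\|g\|^2\right)\right]
  &\geq ae^{at}(\kappa\|\rho\|-\|g\|)^2,\\
  \frac{\d}{\d t}\left[e^{at}\left(\|\rho\|^2-\kappa^2\|g\|^2\right)\right]
  &\geq ae^{at}(\|\rho\|-\kappa\|g\|)^2.
\end{align*}
Both brackets are nondecreasing. Hence the first is nonnegative on $H_s$ and
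the second is nonpositive on $H_f$. For unit vectors $u_s\in H_s$ and
$u_f\in H_f$, we can thus write $\|\Pp u_s\|=\sin\theta_s$ and
$\|\P u_f\|=\sin\theta_f$ with $0\leq\theta_s,\theta_f\leq\arctan\kappa$. Then
\[
  |(u_s,u_f)|\leq\sin(\theta_s+\theta_f)\leq\frac{2\kappa}{1+\kappa^2}=\frac{2r}{a},
\]
which gives the bound on the projections and proves (P1).

If $u\in H_f$, then $Su\in H_f$, so
$\|Su\|\leq\sqrt{1+\kappa^2}\,\|\Pp Su\|$. Since $\Pp Su=(I+Q)g-\Pp Bu$, (P2)
follows.

Let now $u\in H_s$ be a unit vector. Then $u'\in H_s$, so
$\|g'\|\leq\kappa\|\rho'\|\leq r\|g\|$. We have $z=M(u',u)$ and
$y=M(-Qg,g)\geq Ma\|g\|^2$. By \eqref{e:beta},
\[
  |z|^2\leq M^2(1+\kappa^2)\|\rho'\|^2\leq(1+\kappa^2)\beta y.
\]
Finally, \eqref{e:mm} gives $(\rho',\rho)=(g,B\rho)=(g,Qg-g'-Bg)$. Therefore
$|\Im(u',u)|\leq2\|g\|\|g'\|+r\|g\|^2\leq3r\|g\|^2$, and (P3) is proved.
\end{proof}

For larger $r$, the two parts of the spectrum need not be separated. We then
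rely on a smoothing property in time.

\begin{prop}\label{p:smooth}
For all $r>0$, $t>0$ and $j\geq1$,
\[
  \|A^je^{tA}\|\leq C\left(\frac{1+r}{t}\right)^j,
\]
where $C$ depends only on $a$ and $j$.
\end{prop}

\begin{proof}
Since $A^je^{tA}=(Ae^{tA/j})^j$, we may take $j=1$. After rescaling time by
$M$, we must show that $t\|u'(t)\|\leq C(1+r)$ if $\|u(0)\|=1$. The energy
inequality, applied to $u$ and to $u'$, gives
\[
  \int_0^\infty\|g\|^2\,\d t\leq\frac1{2a},\qquad
  \frac{\d}{\d t}\|u'\|^2\leq-2a\|g'\|^2,\qquad\|u'\|\leq1+r.
\]
By \eqref{e:mm} and its time derivative,
$\|\rho'\|^2=(g,B\rho')=(g,Qg'-Bg'-g'')$. With $h=\Re(g,g')$, it follows that
\[
  \|u'\|^2+h'\leq2\|g'\|^2+(1+r)\|g\|\|g'\|.
\]
For $t\geq4/a$, the function $F=t^2\|u'\|^2+2th$ therefore satisfies
\begin{align*}
  F'&\leq(4t-2at^2)\|g'\|^2+\big(2t(1+r)+2\big)\|g\|\|g'\|\\
  &\leq-at^2\|g'\|^2+4t(1+r)\|g\|\|g'\|\leq\frac4a(1+r)^2\|g\|^2.
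\end{align*}
Integrating from $4/a$, we get $F(t)\leq C(1+r)^2$. As
$F\geq(t\|u'\|)^2-2t\|u'\|$, the claim holds for $t\geq4/a$. For smaller $t$,
it follows from $\|u'\|\leq1+r$.
\end{proof}

\subsection{Projective integration}

We use two tools to estimate powers. The first is the theorem of Crouzeix and
Palencia \cite{CP}: if $Z$ is a bounded operator on a complex Hilbert space
and $F$ is entire, then
\begin{equation}\label{e:CP}
  \|F(Z)\|\leq(1+\sqrt2)\sup_{\|u\|=1}\left|F\big((Zu,u)\big)\right|.
\end{equation}
The second is an elementary perturbation result.

\begin{prop}\label{p:pert}
Let $U$ and $R$ be commuting bounded operators with $\|U\|\leq1$, and put
$D=U-R$ and $m_n=\|DU^n\|$. Assume that, for some $q\geq1$ and $\alpha>0$,
\[
  m_n\leq\alpha(n+1)^{-q-1}\quad\text{for all }n\geq0,\qquad
  \sum_{n\geq0}m_n\leq2^{-q-1}.
\]
Then $\|R^N-U^N\|\leq2^{q+3}\alpha N^{-q}$ for all $N\geq1$.
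\end{prop}

\begin{proof}
From the identity
\begin{equation}\label{e:tel}
  U^n-R^n=\sum_{k=0}^{n-1}R^{n-1-k}DU^k
\end{equation}
we get $\|R^n\|\leq2$ by induction. Multiplying \eqref{e:tel} by $D$, we see
that $e_n=\|DR^n\|$ satisfies $e_n\leq m_n+\sum_{k<n}e_{n-1-k}m_k$. Summing
this over $0\leq n\leq N$ and letting $N\to\infty$ gives
$\sum_ne_n\leq2^{-q}$. Suppose that $e_j\leq4\alpha(j+1)^{-q-1}$ for $j<n$.
Since $(n+1)^{q+1}\leq2^q\big((n-k)^{q+1}+(k+1)^{q+1}\big)$,
\[
  (n+1)^{q+1}e_n\leq\alpha+2^q\left(4\alpha\,2^{-q-1}+\alpha\,2^{-q}\right)=4\alpha.
\]
This bound thus holds for every $n$. For $n=N$, each term of \eqref{e:tel} has
norm at most $\min(2m_k,e_{N-1-k})\leq4\alpha(2/N)^{q+1}$, and there are $N$
terms.
\end{proof}

We can now choose the parameters of the averaged scheme. We consider two cases:
\begin{itemize}
\item[(H1)] $a=1$, $K\geq2q$ and $\beta=\nu\leq\nu_0$;
\item[(H2)] $a\in(0,1]$, $\nu$ is arbitrary, $\beta<\beta_q$ and
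  \[
    K\geq K_0+\frac{q\max(0,\log M)}{|\log(1-a)|},
  \]
  where the last term is zero if $a=1$.
\end{itemize}

\begin{prop}\label{p:main}
Let $q\geq1$. There exist $\nu_0=\nu_0(q)>0$ and
$K_0=K_0(q,a,\nu,\beta)\geq2q+1$ such that, under \eqref{e:cfl} and either
\emph{(H1)} or \emph{(H2)},
\begin{equation}\label{e:op}
  \|R^N-e^{NA}\|\leq CN^{-q}\qquad\text{for all }N\geq1\text{ and all }\eps>0.
\end{equation}
The constant depends only on $q$ under \emph{(H1)}, and only on
$q,a,\nu,\beta$ under \emph{(H2)}.
\end{prop}

\begin{proof}
We first treat $M\geq M_0$, where $M_0\geq1$ is large and is chosen
independently of $K$. Under (H1), we impose $\nu_0\leq1/64$ and carry out this
part with $\nu=\beta=1/64$, so that $M_0$ does not depend on $\nu_0$ either.
As $M\to\infty$, we have $r\to0$, $\kappa\leq2r/a\to0$ and $\gamma\to1-a$. We
may therefore assume $r\leq a/4$, $\gamma\leq1-a/2$ and $e^{-Ma/2}\leq1/4$. By
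(P1), it is enough to prove \eqref{e:op} on $H_s$ and on $H_f$.

\emph{Slow modes.} Fix $\beta'\in(\beta,\beta_q)$. There is $c\in(0,1/2]$ with
$|E_q(-y)|\leq1-2cy$ on $[0,\beta']$. Since $E_q$ is locally Lipschitz, there
is $\eta\in(0,1/2]$ such that $|E_q(z)|\leq e^{-cy}$ on the triangle
\[
  \Omega=\{z:\ 0\leq y\leq\beta',\ |\Im z|\leq\eta y\},\qquad y=-\Re z.
\]
Take $M_0\geq\beta'$. For $z\in\Omega$, we then have $|\tau|\leq1-cy/M$, and
$(1-s)z\in\Omega$ for $s\in[0,1]$. Comparing \eqref{e:R} term by term with
\eqref{e:exp} at the point $-cy$, we obtain $|R(z)|\leq e^{-cy}$. By
\eqref{e:defect} and \eqref{e:b0}, $|e^z-R(z)|\leq|z|^{q+1}$. Hence, on
$\Omega$,
\[
  |R(z)^N-e^{Nz}|\leq N(2y)^{q+1}e^{-c(N-1)y}\leq CN^{-q}.
\]
If $M_0$ is large, (P3) places the numerical range of $A|_{H_s}$ in $\Omega$,
and \eqref{e:CP} gives \eqref{e:op} on $H_s$.

\emph{Fast modes.} On $H_f$, (P2) gives $\|A\|\leq2M$ and
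$\|e^{tA}\|\leq e^{-tMa/2}$, so $\|W(A)\|\leq2/(Ma)$. By \eqref{e:defect},
$\|R\|\leq1/4+2^{q+2}\gamma^KM^q/a$ on $H_f$. Both $R$ and $e^A$ then have
norm at most $1/2$ on $H_f$, which implies \eqref{e:op} there, provided that
\begin{equation}\label{e:fast}
  \gamma^KM^q\leq a\,2^{-q-4}.
\end{equation}
If $a=1$, then $\gamma^2\leq2\nu/M$. Under (H1), this gives
$\gamma^KM^q\leq32^{-q}\leq2^{-q-4}$. Under (H2), it gives
$\gamma^KM^q\leq\gamma(2\nu)^q$, and \eqref{e:fast} holds for large $M_0$. If
$a<1$, put $\lambda=q\log M/|\log(1-a)|$. From $\gamma\leq(1-a)e^{Cr}$, we get
$\gamma^KM^q\leq(1-a/2)^{K_0}e^{Cr\lambda}$. The product $r\lambda$ is bounded
for $M\geq1$, so \eqref{e:fast} holds for large $K_0$.

\emph{The range $M\leq M_0$.} We now use the actual value of $\nu$. Let
$G=(\sqrt{M_0}+\sqrt\nu)^2$, so that $M(1+r)^2\leq G$. Since $K\geq q+1$,
\eqref{e:b0} gives
\begin{equation}\label{e:G}
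  b_0(1+r)^{K+q+1}\leq G^K/K!\leq e^G.
\end{equation}
Let $U=e^A$ and $D=U-R=S^KA^{q+1}W(A)$, and note that $\|W(A)\|\leq b_0$. We
use proposition \ref{p:smooth} for $n\geq1$ and $\|A\|\leq M_0(1+r)$ for
$n=0$, and find
\[
  m_n=\|DU^n\|\leq b_0(1+r)^K\|A^{q+1}e^{nA}\|\leq C\,\frac{G^K}{K!}\,(n+1)^{-q-1},
\]
where $C$ depends only on $q$, $a$ and $M_0$. By proposition \ref{p:pert}, it
remains to ensure that $\sum_nm_n\leq2^{-q-1}$. Under (H2), it suffices to
enlarge $K_0$. Under (H1), $S=\P-B$, so that
\[
  \|SA\|=M\|B-\P B-B\P+B^2\|\leq3Mr(1+r)\leq3\sqrt{M_0\nu}\,(1+r).
\]
With \eqref{e:G}, this yields
$\|D\|\leq b_0\|S\|^{K-1}\|A\|^q\|SA\|\leq C\sqrt\nu$. Thus
$m_n\leq C\min(\sqrt\nu,(n+1)^{-2})$, where $C$ depends only on $q$. The sum
of these bounds tends to zero with $\nu$, which fixes $\nu_0$.
\end{proof}

Estimate \eqref{e:op} has the form of the classical nonsmooth data estimates
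for parabolic problems \cite{Thomee}. In particular, it shows that the powers
of $R$ are uniformly bounded. The proof also shows that, for $a=1$,
$\beta<\beta_q$ and $M\geq M_0$, the choice $K=2q+1$ is enough.

For the scheme \eqref{e:pfe}, the conditions on the parameters can be made
explicit.

\begin{prop}\label{p:pfe}
Let $a=1$, $K\geq2$, $M\geq K+1$ and $\Delta t\|\Phi\|^2\leq\nu<3/4$. For all
$N\geq1$ and $u\in H$,
\begin{align}
  \|R_E^N-e^{NA}\|&\leq C/N,\label{e:pfe1}\\
  \|(R_E^N-e^{NA})u\|&\leq C\|AS^2u\|+Ce^{-NM/4}\|(S-I)u\|,\label{e:pfe2}
\end{align}
where $C$ depends only on $\nu$.
\end{prop}

\begin{proof}
Since $r^2\leq\nu/3<1/4$, proposition \ref{p:split} applies with $\beta=\nu$.
Its projections commute with $S$, so we may assume $u\in H_s$ or $u\in H_f$.

The amplification factor is $R_E(z)=\prod_{i=0}^K(1+\theta_iz)$, with
$\theta_0=1-K/M$ and $\theta_i=1/M$ for $i\geq1$. These numbers are positive
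and sum to one. On the numerical range of $A|_{H_s}$, (P3) gives
$|z|^2\leq3y/2$, hence $y\leq3/2$, and $|z|\leq2y$. It follows that
$|1+\theta_iz|^2\leq1-\theta_iy/2$ and $|R_E(z)|\leq e^{-y/4}$. Comparing each
factor with $e^{\theta_iz}$, we get $|R_E(z)-e^z|\leq|z|^2$. Therefore
\[
  |R_E(z)^N-e^{Nz}|\leq N|z|^2e^{-(N-1)y/4}\leq C\min(1/N,|z|).
\]
We apply \eqref{e:CP} to this difference and to its quotient by $z$. This
gives \eqref{e:pfe1} on $H_s$, as well as $\|(R_E^N-e^{NA})u\|\leq C\|Au\|$.
On $H_s$, moreover, $\|Su\|\geq\|\rho\|-r\|g\|\geq\|u\|/\sqrt8$. Hence
$\|Au\|\leq8\|AS^2u\|$, and \eqref{e:pfe2} holds on $H_s$.

For $a=1$, one has $\gamma=\kappa/\sqrt{1+\kappa^2}<1/\sqrt2$ and
$M\gamma^2=\nu/(1-\gamma^2)$. Since $R_E=S^K((M-K)S-(M-K-1)I)$, on $H_f$ we get
\[
  \|R_E\|\leq\gamma^2\big((M-2)\gamma+M-3\big)
  =\frac{\nu}{1-\gamma}-3\gamma^2-2\gamma^3.
\]
Now
\[
  (1-\gamma)(1+3\gamma^2+2\gamma^3)=1-\gamma+\gamma^2(3-\gamma-2\gamma^2)
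  \geq1-\gamma+\gamma^2\geq\frac34,
\]
so $\|R_E\|\leq1-(3/4-\nu)<1$ on $H_f$. Also $\|e^{NA}\|\leq e^{-NM/4}$ there,
and \eqref{e:pfe1} follows. Finally, $\|u\|\leq4\|(S-I)u\|\leq4\|Au\|$ on
$H_f$. This bounds $\|e^{NA}u\|$ by the last term of \eqref{e:pfe2}, and it
gives
\[
  \|R_E^Nu\|\leq\|R_Eu\|\leq\|S^2u\|+\|AS^2u\|\leq5\|AS^2u\|.\qedhere
\]
\end{proof}

\section{Consistency analysis}\label{s:cons}

Estimate \eqref{e:op} gives order $q$ at positive times. For linear
relaxation, we now show that regularity in $x$ alone gives this order from the
first step on. The reason is that two inner steps cancel all negative powers
of $\eps$ in $L$. Indeed, with $S=\P-B$ and $\P B\P=0$, one finds
$S^3-S^2=B^2\P+\P B^2+B\P B-B^2-B^3$, that is,
\begin{equation}\label{e:key}
  AS^2=\Delta t\left(\Phi^2\P+\P\Phi^2+\Phi\P\Phi-\Phi^2-B\Phi^2\right).
\end{equation}
All these operators commute with $\partial_x$. By \eqref{e:Phi2}, we thus have
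\begin{equation}\label{e:key2}
  \|AS^2u\|_s\leq C\Delta t\,(1+r)\|u\|_{s+2}.
\end{equation}

\begin{prop}\label{p:time}
Under the hypotheses of proposition \ref{p:main} with $a=1$, for all $N\geq1$
and $\eps>0$,
\[
  \|(R^N-e^{NA})u\|\leq C\Delta t^q\|u\|_{2q},
\]
where $C$ may depend on $K$.
\end{prop}

\begin{proof}
Let $X=AW(A)$. By \eqref{e:defect} and \eqref{e:tel},
\[
  e^{NA}-R^N=\Sigma\,S^{K-2q}(AS^2)^q,\qquad
  \Sigma=\sum_{k=0}^{N-1}R^{N-1-k}e^{kA}X.
\]
An integration by parts gives $X=-\int_0^1\omega'(t)(e^{tA}-I)\,\d t$, so
$\|X\|\leq2b_0$. Together with proposition \ref{p:smooth}, this shows that
$\|e^{kA}X\|\leq Cb_0(1+r)/(k+1)$ for all $k\geq0$. In $\Sigma$, we replace
$R^{N-1-k}$ by $e^{(N-1-k)A}$ and bound the difference by \eqref{e:op}:
\[
  \|\Sigma\|\leq N\|e^{(N-1)A}X\|
  +\sum_{k=0}^{N-2}\frac{Cb_0(1+r)}{(N-1-k)(k+1)}\leq Cb_0(1+r).
\]
Using \eqref{e:key2} $q$ times, we arrive at
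\[
  \|(R^N-e^{NA})u\|\leq Cb_0(1+r)^{K-q+1}\Delta t^q\|u\|_{2q}.
\]
Since $b_0\leq\min(1,M)^K$ and $\min(1,\sqrt M)(1+r)\leq1+\sqrt\nu$, the
factor $b_0(1+r)^{K-q+1}$ is at most $(1+\sqrt\nu)^{2K}$.
\end{proof}

We turn to the spatial error. The truncation error carries a factor $1/\eps$,
which is compensated by the dissipation. To make the bound uniform in time, we
use a modified energy of the type introduced in \cite{DMS}.

\begin{prop}\label{p:space}
For any $a\in(0,1]$, and for all $\eps\in(0,1]$ and $t\geq0$,
\[
  \|e^{tL}f_0-f_\eps(t)\|\leq C\Delta x^\ell\|f_0\|_{\ell+1}.
\]
\end{prop}

\begin{proof}
Both evolutions are linear contractions that preserve constants. We may
therefore assume that $f_0$ is real, smooth in $x$ and of zero total mass. We
first show that
\begin{equation}\label{e:hypo}
  \int_0^\infty e^{ct}\left(\|f_\eps\|_{\ell+1}^2
  +\eps^{-2}\|\Pp f_\eps\|_{\ell+1}^2\right)\d t\leq C\|f_0\|_{\ell+1}^2.
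\end{equation}
Let $u=\rho+g$ have zero mass and solve
$\partial_tu+\eps^{-1}v\cdot\nabla_xu=\eps^{-2}(Qu+h)$, with $\P h=0$. Then
\[
  \frac{\d}{\d t}\|u\|^2\leq\eps^{-2}\left(-a\|g\|^2+\|h\|^2/a\right).
\]
Put $J=\langle vg\rangle$, and let $\phi$ be the solution of
$-\Delta\phi=\rho$ with zero mean. We have
\[
  \eps\partial_t\rho=-\operatorname{div}J,\qquad
  \eps\partial_tJ=-\operatorname{div}\langle v\otimes v\,u\rangle
  +\eps^{-1}\langle v(Qg+h)\rangle.
\]
By Fourier series, $\|\phi\|_2\leq C\|\rho\|$,
$\|\eps\nabla\partial_t\phi\|\leq\|g\|$ and
$\int\rho\,\langle v\otimes v\rangle:\nabla^2\phi\,\d x\leq-d_0\|\rho\|^2$.
Young's inequality and $\eps\leq1$ then give
\[
  \eps\frac{\d}{\d t}\int J\cdot\nabla\phi\,\d x
  \leq-\frac{d_0}{2}\|\rho\|^2+C\eps^{-2}\left(\|g\|^2+\|h\|^2\right).
\]
For a small $\theta>0$ independent of $\eps$, the quantity
$\mathcal H(u)=\|u\|^2+\theta\eps\int J\cdot\nabla\phi\,\d x$ is thus
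equivalent to $\|u\|^2$ and satisfies
\[
  \frac{\d}{\d t}\mathcal H(u)\leq-c\left(\|u\|^2+\eps^{-2}\|g\|^2\right)+C\eps^{-2}\|h\|^2.
\]
We apply this to $u=\partial_x^\alpha f_\eps$, for which
$h=[\partial_x^\alpha,Q]f_\eps$. This term vanishes for $\alpha=0$. Otherwise,
since $Q=\Pp Q\Pp$, it satisfies $\P h=0$ and
$\|h\|\leq C\|\Pp f_\eps\|_{|\alpha|-1}$. Let
$\mathcal E=\sum_{|\alpha|\leq\ell+1}\eta^{|\alpha|}\mathcal H(\partial_x^\alpha f_\eps)$.
For a small $\eta>0$, each term in $h$ is absorbed by the dissipation of the
lower derivatives, and
\[
  \mathcal E'\leq-c\left(\|f_\eps\|_{\ell+1}^2+\eps^{-2}\|\Pp f_\eps\|_{\ell+1}^2\right).
\]
As $\mathcal E$ is equivalent to $\|f_\eps\|_{\ell+1}^2$, we obtain
\eqref{e:hypo} by multiplying by $e^{c't}$, with $c'$ small, and integrating.

Let now $\Lambda=\Phi-v\cdot\nabla_x$, so that $\P\Lambda\P=0$. The error
$\zeta=e^{tL}f_0-f_\eps$ solves
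$\partial_t\zeta=L\zeta-\eps^{-1}\Lambda f_\eps$ with $\zeta(0)=0$. By
\eqref{e:Phi2},
\begin{align*}
  \frac12\frac{\d}{\d t}\|\zeta\|^2
  &\leq-\frac{a}{\eps^2}\|\Pp\zeta\|^2+\frac1\eps\|\Lambda\P f_\eps\|\|\Pp\zeta\|
  +\frac1\eps\|\Lambda\Pp f_\eps\|\|\zeta\|\\
  &\leq C\Delta x^{2\ell}\|f_\eps\|_{\ell+1}^2
  +C\Delta x^\ell\eps^{-1}\|\Pp f_\eps\|_{\ell+1}\|\zeta\|.
\end{align*}
We integrate in time and use \eqref{e:hypo}, with the Cauchy--Schwarz
inequality for the last term. With $\delta=\Delta x^\ell\|f_0\|_{\ell+1}$,
this gives $\sup_t\|\zeta\|^2\leq C\delta^2+C\delta\sup_t\|\zeta\|$, and hence
$\sup_t\|\zeta\|\leq C\delta$.
\end{proof}

\begin{rem}[Diffusion limit]
Let $a=1$ and $K\geq2q+1$, and let $\eps\to0$ with $\Delta x$ and $\Delta t$
fixed. Then $\pi_k\to0$, $b_j\to1/j!$ and $S\to\P$. Writing
$A^jS^K=(AS^2)^jS^{K-2j}$ and using \eqref{e:key}, we find
$R\to E_q(\Delta tL_0)\P$. The limit is the explicit Taylor scheme of order
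$q$ for the discretized equation \eqref{e:diff}, and $\beta_q$ is its
stability threshold. For \eqref{e:vel}, $\ell=2$ and $q=1$, this is the
threshold $\Delta t=2\Delta x^2/d_p$ found in \cite{LS}.
\end{rem}

Since $f^N-f_\eps(t^N)=(R^N-e^{NA})f_0+(e^{t^NL}f_0-f_\eps(t^N))$,
propositions \ref{p:main}, \ref{p:time} and \ref{p:space} together prove our
main result.

\begin{thm}\label{t:main}
Let $q\geq1$. Assume the CFL conditions \eqref{e:cfl} and either \emph{(H1)}
or \emph{(H2)}, with $\nu_0$ and $K_0$ from proposition \ref{p:main}. For all
$\eps\in(0,1]$ and $N\geq1$, the solution of the averaged projective scheme
\eqref{e:scheme} satisfies
\begin{equation}\label{e:main1}
  \|f^N-f_\eps(t^N)\|\leq C\left(\Big(\frac{\Delta t}{t^N}\Big)^q\|f_0\|
  +\Delta x^\ell\|f_0\|_{\ell+1}\right).
\end{equation}
For linear relaxation, and in particular with $3q$ inner steps under
\emph{(H1)}, it also satisfies
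\begin{equation}\label{e:main2}
  \|f^N-f_\eps(t^N)\|\leq C\left(\Delta t^q\|f_0\|_{2q}+\Delta x^\ell\|f_0\|_{\ell+1}\right).
\end{equation}
The constants do not depend on $\eps$, $\Delta t$, $\Delta x$, $N$ or $f_0$.
Only the one in \eqref{e:main2} may depend on $K$.
\end{thm}

Because the powers of $R$ are uniformly bounded, \eqref{e:main2} implies by
density that, for fixed $K$, the scheme converges uniformly in $\eps$ and $N$
for every $f_0\in H$. This covers discontinuous data out of equilibrium.

For the original scheme, we combine propositions \ref{p:pfe} and
\ref{p:space} in the same way. In \eqref{e:pfe2}, we use \eqref{e:key2} and
the identity
$(S-I)f_0=\eps^2\partial_tf_\eps(0)-\eps(\Phi-v\cdot\nabla_x)f_0$.

\begin{thm}\label{t:pfe}
Consider linear relaxation with $\ell=2$. Let $K\geq2$,
$\Delta t\|\Phi\|^2\leq\nu<3/4$, $\eps\in(0,1]$ and $(K+1)\eps^2\leq\Delta t$.
For all $N\geq1$, the solution of the projective forward Euler scheme
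\eqref{e:pfe} satisfies
\begin{align}
  \|f^N-f_\eps(t^N)\|&\leq C\left(\frac{\Delta t}{t^N}\|f_0\|+\Delta x^2\|f_0\|_3\right),\notag\\
  \|f^N-f_\eps(t^N)\|&\leq C\left(\Delta t\|f_0\|_2+\Delta x^2\|f_0\|_3
  +\eps^2e^{-t^N/(4\eps^2)}\|\partial_tf_\eps(0)\|\right).\label{e:main3}
\end{align}
\end{thm}

The step $\Delta t=\Delta x^2/(4d_p)$ of \cite{LS} corresponds to
$\nu=\frac34\frac{2p-1}{2p+1}$ and is therefore admissible. If
$\partial_{tt}f_\eps$ is bounded, as assumed there, then so is
$\partial_tf_\eps(0)$, by Taylor's formula. Whenever the inner steps fit into
the outer step, \eqref{e:main3} thus recovers \eqref{e:LS}. It does so for the
whole distribution function, without growth in $T$, and with one inner step
fewer. Without the assumption on $\partial_{tt}f_\eps$, one still has
$\eps^2\|\partial_tf_\eps(0)\|\leq C\|f_0\|_1$, so the last term is confined
to the initial layer.

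\section{Number of inner steps}\label{s:cost}

We now show that the costs in (H1) and (H2) cannot be essentially reduced. We
take $d=1$, $\ell=2$ and the velocities \eqref{e:vel} with $p\geq2$. We set
$\Delta t=\nu\Delta x^2$ for a fixed $\nu>0$, however small, so that
$\eps=r\Delta x$.

Consider schemes $f^{N+1}=P_M(S)f^N$, where $P_M$ is a polynomial whose
coefficients and degree may depend on $M$. Every explicit Runge--Kutta scheme
for $L$ whose tableau depends only on $M$ has this form, with at least
$\deg P_M$ stages. This includes projective and telescopic schemes. We call
the scheme \emph{stable} if, for each large $M$, the norms $\|P_M(S)^N\|$ are
bounded with respect to $N$ and $\Delta x$. We say that it has \emph{order $q$
in the limit} if
\begin{equation}\label{e:order}
  \lim_{M\to\infty}M^{-j}P_M^{(j)}(1)=1,\qquad0\leq j\leq q.
\end{equation}
This only asks that $P_M(1+z/M)$ satisfy the classical order conditions
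asymptotically. Under the hypotheses of proposition \ref{p:main}, the averaged
scheme has both properties.

\begin{prop}\label{p:lower}
For a stable scheme of order $q$ in the limit, the following holds for all
large $M$:
\begin{itemize}
\item[\emph{(i)}] for linear relaxation, $\deg P_M\geq3q$;
\item[\emph{(ii)}] for $Q=\sigma(x)(\P-I)$, where $\sigma$ is smooth with
  range $[a,1]$ and $a<1$,
  \[
    \deg P_M\geq\frac{q\log M-\log(2\,q!)}{\log(8/(1-a))}.
  \]
\end{itemize}
\end{prop}

\begin{proof}
(i) On the Fourier mode $e^{2\pi imx}$, the operator $S$ acts as
$\P-i\theta v$, with $\theta=r\sin(2\pi m\Delta x)$. As $m$ and $\Delta x$
vary, these values of $\theta$ are dense in $[-r,r]$. On $(v_1,v_2)$, the
function $y\mapsto\langle(v-y)^{-1}\rangle$ has a positive derivative and runs
from $-\infty$ to $+\infty$, so it has a simple zero $y_0>0$. For small
$\theta$, the equation $\langle(v-y)^{-1}\rangle=i\theta$ thus has an analytic
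solution $y(\theta)$ with $y(0)=y_0$. The vector $(v-y(\theta))^{-1}$ is then
an eigenvector of $\P-i\theta v$, with eigenvalue
$\tau(\theta)=-i\theta y(\theta)$. By stability and continuity,
$|P_M(\tau(\theta))|\leq1$ for $|\theta|\leq r$ and $M$ large.

Suppose that $\deg P_M<3q$ along a sequence $M\to\infty$. The polynomial
$P_M(r\,\cdot)$ is bounded by one at the points $r^{-1}\tau(jr/(3q))$,
$1\leq j\leq3q$, which tend to the distinct limits $-ijy_0/(3q)$. By Lagrange
interpolation, its coefficients are bounded. The coefficient of $\tau^k$ in
$P_M$ is therefore $O(M^{k/2})$. By \eqref{e:order}, the largest modulus $n_M$
of a coefficient of $P_M$ is at least $cM^q$. Along a subsequence, $P_M/n_M$
tends to a nonzero polynomial $P$ of degree less than $3q$. Its coefficients
of index $k<2q$ vanish, and $P^{(j)}(1)=0$ for $j<q$ by \eqref{e:order}. Hence
$P$ is divisible by $\tau^{2q}(\tau-1)^q$, which is impossible.

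(ii) Fix $M$ and $\tau_0\in[0,1-a]$, and choose $x_0$ with
$\sigma(x_0)=1-\tau_0$. For a smooth unit vector $u=\varphi(x)v$,
\[
  (S-\tau_0)u=(\sigma(x_0)-\sigma)u-r\Delta x\,\Phi u.
\]
By \eqref{e:Phi2}, this can be made arbitrarily small by first concentrating
$\varphi$ near $x_0$ and then decreasing $\Delta x$. Since $\|S\|\leq1+r$, it
follows that $|P_M(\tau_0)|^N\leq\sup_{\Delta x}\|P_M(S)^N\|$ for each $N$.
Stability then gives $|P_M|\leq1$ on $[0,1-a]$.

By Bernstein's inequality, a polynomial of degree $n$ that is bounded by one
on $[-1,1]$ is bounded at $y\in\mathbb{C}$ by
$\max_\pm|y\pm\sqrt{y^2-1}|^n\leq(2|y|+1)^n$. With $y=2\tau/(1-a)-1$ and
$n=\deg P_M$, we get $|P_M(\tau)|\leq(8/(1-a))^n$ for $|\tau-1|\leq1$.
Cauchy's estimate and \eqref{e:order} now give $M^q/2\leq q!\,(8/(1-a))^n$ for
large $M$.
\end{proof}

The number $3q$ in theorem \ref{t:main} is therefore optimal, and so is the
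condition $K\geq2$ in theorem \ref{t:pfe}. For a variable cross section, the
number of inner steps in (H2) is optimal as $M\to\infty$, up to a factor that
depends only on $a$.

\section{Conclusions and discussion}\label{s:concl}

Averaging the extrapolated inner iterates with Poisson weights turns
projective integration into a uniformly accurate method of any order. For
linear relaxation, a single explicit formula covers the kinetic, intermediate
and diffusive regimes, the initial layer and arbitrarily long times, with the
smallest possible number of inner steps. For a smooth nonconstant cross
section, no scheme of this polynomial type has a cost independent of $\eps$,
and a logarithmic cost suffices.

Several points are left open. We have not computed the best values of $\nu_0$
and $K_0$, and we report no numerical experiments. The analysis assumes exact
arithmetic. A literal evaluation of \eqref{e:scheme} can amplify rounding
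errors by a factor of order $M^q$. For very small $\eps$, it should be
preferable to compute the terms $(AS^2)^jS^{K-2j}f^N$ by means of
\eqref{e:key}, which contains no negative power of $\eps$. When
$\eps\gg\Delta x$, the parabolic CFL condition is more restrictive than the
transport requires. Finally, our proofs do not cover inflow boundaries,
unbounded velocities, nonlinear collisions, or the advective limits studied in
\cite{LLS}.

\end{document}
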